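\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}

\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Commensurability classes have at most three meridian lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the meridians of the hyperbolic knot complements in a commensurability class have at most three different lengths, whether or not the class has hidden symmetries. If three lengths occur and they are not in the ratio $1:\sqrt5:3$, the class contains exactly three knot complements.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

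Hoffman \cite{H1} found infinitely many commensurability classes with exactly three hyperbolic knot complements. In his examples the three complements cover an orbifold $\beta_{n,m}$, obtained by filling one cusp of the Berge manifold, and their meridians project to three different slopes on its cusp. His theorem allows finitely many exceptional pairs $(n,m)$. The hyperbolic exceptions were removed in \cite[Thm 6.1]{H2} for manifold fillings, and by Mondal \cite[Thm 9.1]{Mo} in general. These examples are extremal for a conjecture from \cite{RW}.

\begin{conj}[Reid--Walsh]
No commensurability class contains four hyperbolic knot complements.
\end{conj}

Boileau, Boyer, Cebanu and Walsh \cite{BBCW} proved this for classes without hidden symmetries. Their proof has two halves: at most three slopes on the cusp of the minimal orbifold are meridians, and the slope determines the knot. With hidden symmetries the minimal orbifold has a rigid cusp, which cannot be Dehn filled, and neither argument applies. Such classes exist \cite{AR}, \cite{DGH}, and the two dodecahedral knots show that the second half fails for them.

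We prove the first half, in terms of lengths, for every class. The \emph{meridian length} of a hyperbolic knot is the length of its meridian on the boundary of the maximal cusp.

\begin{thm}\label{main}
The knots in a commensurability class of hyperbolic knot complements have at most three different meridian lengths. If there are three, and they are not in the ratio $1:\sqrt5:3$, then the class contains exactly three knot complements.
\end{thm}

The bound is attained (see \S\ref{remarks}). The knots are only assumed to be commensurable: they need not cover a common orbifold with a torus cusp, and no surgery hypothesis is made.

Theorem \ref{main} comes from locating the meridian of an arbitrary knot with hidden symmetries. The translations of a rigid cusp form a lattice $\Lambda$, which we identify with $\Z[\omega]$, $\omega=e^{2\pi i/3}$, or with $\Z[i]$. The \emph{norm} of $\mu\in\Lambda$ is $|\mu|^2$.

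\begin{thm}\label{meridian}
Let a hyperbolic knot complement $S^3-K$ cover an orientable orbifold with a rigid cusp, and let $\mu\in\Lambda$ be the meridian of $K$.
\begin{enumerate}
\item If the cusp is $S^2(2,3,6)$, then $|\mu|^2=1$.
\item If the cusp is $S^2(3,3,3)$, then $|\mu|^2\in\{1,3\}$.
\item If the cusp is $S^2(2,4,4)$, then $|\mu|^2\in\{1,5,9\}$, and $|\mu|^2=1$ unless $S^3-K$ contains a closed embedded totally geodesic surface.
\end{enumerate}
\end{thm}

The closest earlier result is \cite[Lem 3.2]{H2}, which gives $|\mu|=1$ when the knot group has integral traces, as it does for small knots. Without that hypothesis the only bound we know of is $|\mu|^2\le36$, from the 6-theorem \cite{Ag}, \cite{La}. It leaves up to eighteen lengths.

In \S\ref{prelim} we reduce Theorem \ref{meridian} to the question of which slopes can compress a certain closed surface. Three obstructions to such a compression are proved in \S\ref{slopes}. In \S\ref{mainproof} we deduce both theorems and recover Hoffman's, and \S\ref{remarks} discusses sharpness and what is left open.

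\section{Preliminaries}\label{prelim}

\subsection{}\label{comm}
Orbifolds are oriented and covers preserve orientation. The figure eight knot is the only arithmetic knot \cite{Re}. The complement of any other hyperbolic knot covers a minimal orbifold, which is covered by every member of its commensurability class. The knot has hidden symmetries exactly when the cusp of that orbifold is rigid \cite[Prop 9.1]{NR}. If the cusp is not rigid, the class contains at most three knot complements \cite[Thm 1.2]{BBCW}.

Until \S\ref{mainproof}, $S^3-K=\Hth/\Gamma_K$ covers an orbifold $Q=\Hth/\Gamma$ with a rigid cusp. Let $P\subset\Gamma$ be the stabilizer of the parabolic point $\infty$, with translation subgroup $\Lambda\ni\mu$. The group $\Gamma_K$ is generated by conjugates of $\mu$, and $\Gamma=P\,\Gamma_K$ because there is one cusp. So $\Gamma$ is generated by conjugates of the rotations in $P$, and the underlying space of $Q$ is simply connected. We truncate cusps without comment.

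The first lemma is a variant of the cusp killing argument of \cite{H2}.

\begin{lem}\label{relabel}
If the cusp is $S^2(2,3,6)$, then $\mu\notin2\Lambda$ and $\mu\notin\sqrt{-3}\Lambda$. If it is $S^2(2,4,4)$, then $\mu\notin(1+i)\Lambda$.
\end{lem}

\begin{proof}
Replace the orders of some singular edges at the cusp by proper divisors greater than $1$. The cusp cross-section becomes spherical, and coning it off gives a closed orbifold $Q'$ with a new vertex $v$. Its group is a quotient of $\Gamma$, and $P$ maps onto the local group of $v$.

A sphere in $Q$ with one or two cone points has exactly two, and they lie on the same singular edge, because $Q$ is good and irreducible. Hence $Q'$ has no bad 2-suborbifold. By the Orbifold Theorem \cite[Cor 1.3]{BLP} it is good, so its local groups inject into $\pi_1Q'$. If $\mu$ dies in $\pi_1Q'$, so does $\Gamma_K$, and $\pi_1Q'$ equals the local group of $v$.

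In the $S^2(2,3,6)$ case, the edge of order $6$ ends at a finite vertex of type $(2,2,6)$. Changing its order to $3$ kills a half turn, and hence $2\Lambda$. If $\mu\in2\Lambda$, then $\pi_1Q'=A_4$ contains the group $S_3$ of the other endpoint, which is impossible. Changing the order to $2$ kills a rotation of order $3$, and hence $(1-\omega)\Lambda=\sqrt{-3}\Lambda$. If $\mu\in\sqrt{-3}\Lambda$, then $\pi_1Q'=S_3$ contains $(\Z/2)^2$, which is also impossible.

In the $S^2(2,4,4)$ case, change both orders $4$ to $2$. This kills $(1+i)\Lambda$. If it kills $\mu$, then $Q'$ is the quotient of $S^3$ by an action of $(\Z/2)^2$ with a fixed point, so its singular set is a theta graph. Then $Q$ has a finite vertex of type $(2,4,4)$, which is absurd.
\end{proof}

\subsection{}
We refer to \cite{BMP} for the topology of 3-orbifolds. A closed orientable 2-suborbifold is \emph{essential} if it is $\pi_1$-injective, not spherical and not boundary parallel. A \emph{turnover} is a sphere with three cone points. The next lemma is in substance \cite[Lem 3.2]{H2}.

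\begin{lem}\label{small}
If $Q$ has no closed essential 2-suborbifold, then $|\mu|=1$.
\end{lem}

\begin{proof}
We may assume $\Gamma\subset PSL(2,k)$ for a number field $k$. If $\mu$ is not a unit, let $\Gamma$ act on the Bruhat--Tits tree of a prime of $k$ dividing $\mu$. The group $P$ fixes a vertex, so an action without a global fixed vertex would give a closed essential suborbifold. Thus $\Gamma$ fixes a vertex $x$.

In a basis of a lattice representing $x$, translation by $1$ is $\pm(I+A)$ with $A$ integral and nilpotent. Translation by $\mu$ is $\pm(I+\mu A)$, which fixes every neighbor of $x$. Hence $\Gamma_K$ fixes every neighbor. Since $P$ fixes the end $\infty$, the group $\Gamma=P\,\Gamma_K$ fixes the next vertex toward $\infty$. By induction $\Gamma$ fixes that end and is reducible, a contradiction.
\end{proof}

\subsection{}\label{piece}
Suppose now that $Q$ has a closed essential 2-suborbifold. Cut $Q$ along a maximal family of disjoint, pairwise non-parallel ones, and let $R$ be the piece containing the cusp. It is irreducible, has $\pi_1$-injective boundary, and has no closed essential 2-suborbifold. Let $W$ be its preimage in the exterior of $K$. Let $W(\mu)\subset S^3$ be the result of filling along $\mu$, and put $S=\partial W(\mu)$.

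The components of $S$ have positive genus and are $\pi_1$-injective on the side away from $W$. As $S^3$ is simply connected, van Kampen's theorem gives
\begin{equation}\label{compress}
\text{some component of $S$ is not $\pi_1$-injective in $W(\mu)$.}
\end{equation}

\section{Compressing Slopes}\label{slopes}

\subsection{}
We first treat the case in which some boundary component of $R$ is not a turnover. For later use we allow several cusps. A slope on a torus that covers a Euclidean turnover is an element of the translation lattice of the turnover, so it has a norm.

\begin{prop}\label{haken}
Let $O$ be a compact, connected, irreducible 3-orbifold with $\pi_1$-injective, aspherical boundary, finitely covered by a manifold $M$. Suppose that $O$ has no essential turnover and that some component of $\partial O$ is not a turnover. Fill each torus of $\partial M$ that covers a Euclidean turnover along a slope of norm at least $4$. Then the boundary of the filled manifold is $\pi_1$-injective.
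\end{prop}

We use boundary patterns, following Haken and Johannson \cite{Jo}. A \emph{pattern} on a 3-manifold $N$ is a division of $\partial N$ into faces by a trivalent graph, which may have circle components. The faces are colored so that the two sides of each edge have different colors. A loop in $\partial N$ transverse to the graph is \emph{short} if it crosses the graph at most three times. The faces it passes through then have distinct colors. It is \emph{trivial} if it is homotopic, through transverse loops, into a small neighborhood of a point. The pattern is \emph{essential} if every short loop that is null-homotopic in $N$ is trivial. This can be checked in the universal cover.

When we cut $N$ along a two-sided properly embedded surface $F$ transverse to the graph, we give the copies of $F$ a new color. Call the result $N|F$.

\begin{lem}\label{reglue}
If the pattern on $N|F$ is essential, so is the pattern on $N$.
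\end{lem}

\begin{proof}
Otherwise choose a map $f$ of a disk into $N$, transverse to $F$, whose boundary is short and non-trivial, so that $f^{-1}(F)$ has as few components as possible. An innermost circle of $f^{-1}(F)$ gives a loop in a face of $N|F$. That loop is null-homotopic in $F$, so the circle can be removed.

If there are arcs, some outermost subdisk contains at most one of the original crossings. Its boundary is short in $N|F$, hence trivial. Homotope its boundary into a small neighborhood of a point of $\partial F$ and push it across $\partial F$. This changes the boundary of $f$ by a homotopy transverse to the old graph. It turns the arc into an innermost circle, which we remove. So $f$ misses $F$. Its boundary is then trivial in $N|F$ and hence in $N$, a contradiction.
\end{proof}

\begin{lem}\label{hierarchy}
Let $O$ be as in Proposition \ref{haken}, with no closed essential 2-su\-bor\-bi\-fold. Starting from the empty pattern, $O$ can be cut repeatedly along 2-su\-bor\-bi\-folds disjoint from the boundary turnovers so that:
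\begin{enumerate}
\item the resulting pattern is essential in the universal cover of each piece;
\item each Euclidean boundary turnover $T$ lies in a piece $T\times[0,1]$, with a non-empty graph on the other boundary component.
\end{enumerate}
\end{lem}

\begin{proof}
By Dunbar's theorem \cite{Du} (see also \cite{BMP}), the hypotheses on turnovers imply that $O$ contains an orientable 2-suborbifold $F$ that is incompressible, boundary incompressible and not boundary parallel. It has boundary, and it misses the turnovers since they contain no essential simple curves. By the equivariant loop theorem, each lift of $F$ to the universal cover is simply connected and meets each boundary plane in at most one line. As there are only two colors, the pattern on $O|F$ is essential.

Suppose that a piece $N$ has an essential pattern, but its boundary is not $\pi_1$-injective. The boundary of the universal cover $\widetilde N$ is planar and its faces are simply connected. Give the complement of the vertices a complete invariant metric in which the edges are geodesic. Among homotopically non-trivial loops in $\partial\widetilde N$, let $c$ minimize first the number of crossings with the graph and then the length.

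The usual exchange argument (compare \cite{JR}) shows that $c$ is simple and that its translates are disjoint or equal. Indeed, in a planar surface two such loops that cross do so at least twice. One of the two ways of exchanging arcs gives two non-trivial loops, and rounding their corners contradicts minimality. The equivariant Dehn lemma \cite{MY}, applied in a finite regular manifold cover, gives an invariant family of disjoint disks bounded by the translates of $c$. Cut along these disks.

We check that the new pattern is essential. Its faces are simply connected, so a short loop $\gamma$ may be taken simple. Suppose $\gamma$ misses the new faces. Then it bounds a disk in $\partial\widetilde N$ meeting the old graph in nothing, an arc or a tripod. This disk contains no translate of $c$, so $\gamma$ is trivial.

Otherwise $\gamma$ consists of an arc in a new face, say with boundary $c$, and an arc $\beta$ in $\partial\widetilde N$ with at most one crossing. The ends of $\beta$ divide $c$ into $c_1$ and $c_2$, and we may assume that $\beta\cup c_1$ is not null-homotopic in $\partial\widetilde N$. By minimality $c_2$ has no more crossings than $\beta$. So $\beta\cup c_2$ is short and bounds a disk as above. This disk contains neither $c_1$ nor any other translate of $c$, and it shows that $\gamma$ is trivial.

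Each such cut compresses the boundary of the corresponding piece of $M$, so the process stops. Let $N$ be the final piece containing $T$. Every other component $G$ of $\partial N$ is $\pi_1$-injective in $O$. It is not spherical, since $O$ is irreducible and $\partial O$ meets both sides of a pushed-in copy of $G$. So $G$ is boundary parallel in $O$. If all the parallelisms lay on the side away from $N$, then $F$ would lie in a collar of $\partial O$ and be boundary parallel. Hence one of them contains $N$, and so it is a parallelism to $T$. It misses the cutting suborbifolds, whose union has every component attached to $\partial O-T$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{haken}]
Cut $O$ along a maximal family of closed essential suborbifolds. None is a turnover, so each piece satisfies the hypotheses. By van Kampen's theorem it is enough to treat the pieces, so we may assume that Lemma \ref{hierarchy} applies.

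Lift its cuts to $M$ and perform the fillings. The pieces over $T\times[0,1]$ become solid tori, and the other pieces are unchanged. By Lemma \ref{reglue}, it suffices to show that the pattern on each solid torus is essential. A short loop that is null-homotopic in the boundary torus is trivial by (1). Any other short loop that is null-homotopic in the solid torus represents a non-zero multiple $\nu$ of the filling slope. We show that a short loop in a non-zero class $\nu$ forces $|\nu|^2\le3$.

Lift the pattern to the plane, where it is invariant under $\pi_1T$, with lattice $\Lambda$. Let $r\in\pi_1T$ be a rotation of order $3$ or $4$. Suppose a face is preserved by a non-trivial translation. It then meets its image under $r$, and so equals that image, because the two have the same color. Being simply connected, it is the whole plane, contrary to (2). So all faces are compact disks, and they embed in $\C/\Lambda$ because no face meets another of its color.

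Let $\gamma$ be the image of the short loop in $\C/\Lambda$. Each of $\gamma$ and $r\gamma$ passes through at most three faces, once each. Each common face contributes at most $1$ to their algebraic intersection number. That number is $\pm|\nu|^2$, so $|\nu|^2\le3$.
\end{proof}

\subsection{}
For the rest of this section every component of $\partial R$ is a turnover. Those other than the cusp are hyperbolic, hence totally geodesic, and $W$ is a finite volume hyperbolic manifold with one cusp and compact geodesic boundary $S$. There may be no hierarchy now, and we use dihedral angles instead.

\begin{prop}\label{angles}
If $\Lambda=\Z[\omega]$ then $|\mu|^2\le4$. If $\Lambda=\Z[i]$ then $|\mu|^2\le9$.
\end{prop}

\begin{proof}
We use Kojima's decomposition of $W$, which is dual to the cut locus of $S$ (\cite{Ko}, see \cite[\S3]{FP}), and we do not subdivide its cell at the cusp. The universal cover is tiled by convex hyperideal polyhedra, truncated at right angles by the boundary planes. The tiling is invariant under $\pi_1R$. The tiles are compact, except for one at each parabolic point, whose hyperideal vertices are the boundary planes nearest to that point. Collapsing the truncation faces of the tile at $\infty$ gives a $P$-invariant cell decomposition of the plane, with vertex set $V$. Thus $W(\mu)$ is divided into balls and one solid torus.

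Write $\theta(e)$ for the exterior dihedral angle at an edge $e$. By \cite[Thm 1]{BB}, the dual graph of a hyperideal polyhedron has the following properties.
\begin{itemize}
\item[(a)] The sum of $\theta$ along a simple cycle is at least $2\pi$.
\item[(b)] The sum of $\theta$ along a simple arc is more than $\pi$, if the arc joins two faces at a common vertex and crosses some edge not incident to that vertex.
\end{itemize}
These hold for the tile at $\infty$ too, as one sees by taking the convex hull of a large finite set of its vertices.

Suppose the proposition fails, so that $|\mu|^2\ge7$ in $\Z[\omega]$ or $|\mu|^2\ge10$ in $\Z[i]$. By (\ref{compress}) and the standard normalization argument, $W(\mu)$ contains a normal sphere or a normal compressing disk $D$ (see \cite[\S2]{FG}). Following Casson and Lackenby \cite{La}, assign to each piece $X$ of $D$ in a cell the \emph{area}
$$\Bigl(\sum\text{exterior angles at the edges crossed by }\partial X\Bigr)-2\pi\chi(X).$$
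The total area is $-2\pi\chi(D)<0$, so some disk $X$ has angle sum less than $2\pi$.

Each passage of $\partial X$ through a truncation face contributes $\pi$, so the number $k$ of such passages is $0$ or $1$. Let $L$ be the sum of $\theta$ over the remaining crossings. Then
\begin{equation}\label{deficit}
L<(2-k)\pi.
\end{equation}
If $\partial X$ lifts to a closed curve on a tile, normality makes it a non-backtracking walk in the dual graph, and (a) or (b) contradicts (\ref{deficit}). So $X$ is a meridian disk of the solid torus. Its boundary projects to a closed curve $\gamma$ of class $\mu$ in $\C/\Lambda$, which passes through vertices $k$ times.

Let $r\in P$ act on $\Lambda$ by $\omega$ or by $i$, and put $s=3$ or $s=2$ accordingly. For an edge $e$ of $\C/\Lambda$, let $w(e)$ be the total number of times that the curves $\gamma,r\gamma,\dots,r^{s-1}\gamma$ cross its interior. Since $\theta$ is $P$-invariant,
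$$\sum_e w(e)\theta(e)=sL.$$

Consider a simple edge cycle in $\C/\Lambda$ of class $\nu\ne0$. In $\Z[\omega]$, write $\mu\bar\nu=p+q\omega$. The absolute intersection numbers of $\nu$ with the three curves add up to $|p|+|q|+|p-q|$. This is even, and it is at least $6$ because $p^2-pq+q^2\ge7$. In $\Z[i]$, write $\mu\bar\nu=p+qi$. The sum is $|p|+|q|$, which is at least $4$ because $p^2+q^2\ge10$. So in both cases the sum is at least $2s$. Each curve meets the cycle at vertices at most $k$ times. Therefore every homotopically non-trivial closed edge path has $w$-length at least $m=(2-k)s$.

Give each edge of the plane the length $w(e)$, and fix $v\in V$. The open balls of radius $m/2$ about the points of $v+\Lambda$ are disjoint. For $0<t<m/2$, the set $U_t$ of vertices within distance $t$ of $v$ therefore injects into $V/\Lambda$ and is finite. The edges leaving $U_t$ contain the edges crossed by a simple dual cycle, so by (a) their angles add up to at least $2\pi$. Integrating over $t$ and using the disjointness of the balls,
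$$sL=\sum_e w(e)\theta(e)\ge2\pi\cdot\frac m2=(2-k)s\pi.$$
This contradicts (\ref{deficit}).
\end{proof}

\subsection{}
For an $S^2(3,3,3)$ cusp, neither Lemma \ref{relabel} nor Proposition \ref{angles} excludes norm $4$. We exclude it by deforming the holonomy until the cusp group becomes $A_4$.

\begin{prop}\label{two}
If the cusp is $S^2(3,3,3)$, then $\mu\notin2\Lambda$.
\end{prop}

Cone off the boundary turnovers of $R$. The resulting space is a connected summand of the coned-off $Q$, so it is a simply connected closed manifold. The singular set becomes a trivalent graph $\Sigma$ in it, in which the cusp and the other turnovers are vertices. Let $n$ be the number of edges of $\Sigma$, counting circles as edges, and let $E$ be its exterior. The meridians of the edges divide $\partial E$ into annuli and pairs of pants. The holonomy, restricted to $\pi_1E$, lifts to $SL(2,\C)$.

\begin{lem}\label{traces}
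Every $n$-tuple of complex numbers is the tuple of meridian traces of a representation $\pi_1E\to SL(2,\C)$.
\end{lem}

\begin{proof}
Let $X$ be a component of the character variety containing the lifted holonomy. Thurston's estimate \cite[Prop 3.2.1]{CS} bounds $\dim X$ below by $-\frac32\chi(\partial E)$ plus the number of boundary tori, and this sum is $n$. So it suffices to show that the meridian traces give a proper map $X\to\C^n$. Such a map is finite, hence onto.

If the map is not proper, some curve in $X$ has an ideal point at which all meridian traces are finite. By \cite{CS}, $\pi_1E$ acts on a tree with no global fixed point, and each meridian fixes a vertex. By Serre's lemma the group of each pair of pants fixes a vertex. So there is a dual incompressible surface whose boundary, possibly empty, consists of meridians. Some component $F$ of it is not boundary parallel.

Cap off $F$ to a closed suborbifold $\widehat F\subset R$. A compressing disk for $\widehat F$ must contain a cone point. Compressing along it cuts $F$ along a non-peripheral curve and produces incompressible surfaces in $E$. These are not all boundary parallel, for then $F$ would lie in a collar of $\partial E$ and be boundary parallel itself. After finitely many such steps we may assume that $\widehat F$ is incompressible. Since $R$ has no closed essential suborbifold, $\widehat F$ bounds a discal orbifold or is parallel to a boundary turnover. In both cases $F$ is boundary parallel in $E$, a contradiction.
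\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Suppose $\mu\in2\Lambda$. By (\ref{compress}), some component of $S$ is not $\pi_1$-injective in $W(\mu)$. Let $F\subset\partial R$ be the turnover that it covers.

\emph{Case 1: the component of $\Sigma$ containing the cusp has a vertex other than the cusp and $F$.} Join the cusp to such a vertex by a simple edge path. Take the meridian traces of the holonomy and reverse their signs along the path. Lemma \ref{traces} gives a representation $\rho$ with these traces. The meridians keep their orders in $PSL(2,\C)$, so $\rho$ defines a projective representation of $\pi_1R$.

At $F$ an even number of signs has changed. An irreducible representation of a pair of pants is determined by its three boundary traces. Hence $\rho|\pi_1F$ is conjugate in $PSL(2,\C)$ to the holonomy, and is faithful.

At the cusp exactly one sign has changed. Let $m_1m_2m_3=1$ be the meridians there, with traces $t_j=\pm1$. For the holonomy they generate a reducible group, which means that $t_1t_2t_3=-1$. For $\rho$ we have $t_1t_2t_3=1$, so
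$$\operatorname{tr}\rho(m_1m_2^{-1})=t_1t_2-t_3=0.$$
Now $m_1m_2^{-1}$ is a translation of norm $1$, and its conjugates in $P$ generate $\Lambda$. Thus $\rho$ kills $2\Lambda$, and $\rho|\pi_1W$ factors through $\pi_1W(\mu)$. This contradicts the choice of $F$.

\emph{Case 2: the only vertices of that component are the cusp and $F$.} The component is not a theta graph, since $F$ is not $S^2(3,3,3)$. So it consists of a loop at the cusp, a loop at $F$, and an edge joining them. Then $F=S^2(3,d,d)$ with $d\ge4$. Linking number with the loop at $F$ defines a surjection $\pi_1R\to\Z/d$ that is trivial on $P$. Let $O\to R$ be the corresponding cover. Its cusps are copies of the cusp of $R$, and $F$ is covered by a sphere with $d\ge4$ cone points.

We claim that $O$ has no essential turnover. The lifts of one would give a family of disjoint geodesic planes. A triangle group fixes a vertex in the tree dual to this family. So a plane with a cocompact triangle group as stabilizer cannot cross any plane of the family. In particular the $\pi_1R$-translates of these planes are disjoint or equal. The boundary of a neighborhood of their image would be a closed essential suborbifold of $R$, which proves the claim.

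Let $M$ be the cover of $W$ with group $\pi_1W\cap\pi_1O$. The cusp of $W$ lifts homeomorphically to each cusp of $M$, so filling $M$ along the lifts of $\mu$ gives a cover of $W(\mu)$. Its boundary is $\pi_1$-injective by Proposition \ref{haken}. Hence so is $S$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{meridian}]
By Lemma \ref{small} we may assume that $Q$ has a closed essential suborbifold, and define $R$ as in \S\ref{piece}.

Suppose some component of $\partial R$ is not a turnover. Then Proposition \ref{haken} and (\ref{compress}) give $|\mu|^2\le3$. Norm $2$ does not occur in $\Z[\omega]$, and norm $3$ does not occur in $\Z[i]$. Lemma \ref{relabel} excludes norm $3$ for $S^2(2,3,6)$ and norm $2$ for $S^2(2,4,4)$.

Suppose instead that every component of $\partial R$ is a turnover. Then $S^3-K$ contains a closed embedded totally geodesic surface. If $\Lambda=\Z[\omega]$, Proposition \ref{angles} leaves the norms $1$, $3$ and $4$. For $S^2(2,3,6)$, Lemma \ref{relabel} excludes $3$ and $4$. For $S^2(3,3,3)$, Proposition \ref{two} excludes $4$. If $\Lambda=\Z[i]$, the norm is at most $9$ by Proposition \ref{angles} and is odd by Lemma \ref{relabel}. It is therefore $1$, $5$ or $9$.
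\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{comm}, a class that is arithmetic, or whose minimal orbifold has a non-rigid cusp, contains at most three knot complements. Both assertions then hold.

Otherwise every knot complement in the class covers one orbifold $Q$ with a rigid cusp. All these orbifolds have one cusp, so their maximal cusps lift to the same horoball packing. Let $\ell$ be the length of a shortest translation on the maximal cusp of $Q$. The meridian length of each knot is $|\mu|\ell$. By Theorem \ref{meridian}, the lengths all lie in $\{\ell,\sqrt3\,\ell\}$ or all lie in $\{\ell,\sqrt5\,\ell,3\ell\}$. So there are at most three, and three occur only in the ratio $1:\sqrt5:3$.
\end{proof}

To recover Hoffman's theorem we do not need to compute any lengths.

\begin{cor}\label{triple}
If a hyperbolic orbifold $Z$ with a torus cusp is covered by three distinct knot complements, then its commensurability class contains exactly three. In particular this holds for every hyperbolic $\beta_{n,m}$ with $(n,7)=1$.
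\end{cor}

\begin{proof}
By \cite[\S4]{BBCW}, the three meridians are slopes on the cusp of $Z$, pairwise at distance one. So any two of them generate the peripheral subgroup $\Lambda_Z$, and $\mu_3=\pm\mu_1\pm\mu_2$. The class is not arithmetic, and by \S\ref{comm} it is enough to show that $Z$ covers no orbifold $\Hth/\Gamma$ with a rigid cusp.

Suppose it does. In $\Z[i]$ the three meridians would have odd norm, which is incompatible with $\mu_3=\pm\mu_1\pm\mu_2$. In $\Z[\omega]$ two of them have the same norm, $1$ or $3$, so they differ by multiplication by a unit. Hence $\Lambda_Z$ is an ideal and is normalized by $P$.

Now $\pi_1Z$ is generated by its conjugates of $\Lambda_Z$, and $\Gamma=\pi_1Z\cdot P$. So $\pi_1Z$ is normal in $\Gamma$. A rotation of order $3$ in $P$ then preserves the kernel of $\Lambda_Z\otimes\Q\to H_1(Z;\Q)$. This kernel is a line, which is impossible. The last sentence follows from \cite[Lem 3.1]{H1}.
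\end{proof}

\section{Remarks}\label{remarks}

The bound in Theorem \ref{main} is attained by the class of the $(-2,3,7)$ pretzel knot. Its three knots have meridians along the three cyclic slopes of the pretzel knot, whose invariant trace field is cubic (see \cite{MM}). The ratio of the translations of two of these slopes is a non-real element of that field. A non-real algebraic number of modulus $1$ has even degree, so the three lengths are distinct.

Theorem \ref{meridian} also refines the cusp field obstruction of \cite{NR}. Let $\tau$ be the ratio of the longitude to the meridian of a knot with hidden symmetries. Then $\mu\tau\in\Lambda$, so $\tau$ lies in one of the lattices
$$\tfrac1{\sqrt{-3}}\,\Z[\omega],\qquad \tfrac1{2\pm i}\,\Z[i],\qquad \tfrac13\,\Z[i].$$
If the knot complement covers an orbifold with an $S^2(2,3,6)$ cusp, then $\tau\in\Z[\omega]$, and comparing cusp areas shows that the degree is $4\sqrt3\,|\operatorname{Im}\tau|$.

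According to \cite[Thm 1.1]{H3}, no knot complement covers an orbifold with an $S^2(2,4,4)$ cusp. That would remove the ratio $1:\sqrt5:3$ from Theorem \ref{main}. We have not used it, because we could not verify that the presentations in its proof are complete. In the $S^2(2,3,6)$ case, the presentation in the arXiv version maps onto $\Z/6$ and is injective on the rotation of order $6$, although that rotation lies in a dihedral group.

Our results leave two things open. We do not know whether the norms $3$, $5$ and $9$ in Theorem \ref{meridian} occur. If they do not, all knots in a class with hidden symmetries have the same meridian length. Nor do we decide the Reid--Walsh conjecture itself: Theorem \ref{meridian} bounds the number of meridians, but not the number of knots that share one.

\begin{thebibliography}{BBCW}

\bibitem[Ag]{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000), 431--449.

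\bibitem[AR]{AR} I. R. Aitchison and J. H. Rubinstein, \emph{Combinatorial cubings, cusps, and the dodecahedral knots}, in Topology '90, de Gruyter (1992), 17--26.

\bibitem[BB]{BB} X. Bao and F. Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002), 457--491.

\bibitem[BBCW]{BBCW} M. Boileau, S. Boyer, R. Cebanu and G. S. Walsh, \emph{Knot commensurability and the Berge conjecture}, Geom. Topol. 16 (2012), 625--664.

\bibitem[BLP]{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

\bibitem[BMP]{BMP} M. Boileau, S. Maillot and J. Porti, \emph{Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, Soc. Math. France (2003).

\bibitem[CS]{CS} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983), 109--146.

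\bibitem[DGH]{DGH} J. DeBlois, A. Gharagozlou and N. R. Hoffman, \emph{Knot complements decomposing into prisms}, arXiv:2507.01263.

\bibitem[Du]{Du} W. D. Dunbar, \emph{Hierarchies for 3-orbifolds}, Topology Appl. 29 (1988), 267--283.

\bibitem[FP]{FP} R. Frigerio and C. Petronio, \emph{Construction and recognition of hyperbolic 3-manifolds with geodesic boundary}, Trans. Amer. Math. Soc. 356 (2004), 3243--3282.

\bibitem[FG]{FG} D. Futer and F. Gu\'eritaud, \emph{Angled decompositions of arborescent link complements}, Proc. London Math. Soc. 98 (2009), 325--364.

\bibitem[H1]{H1} N. Hoffman, \emph{Commensurability classes containing three knot complements}, Algebr. Geom. Topol. 10 (2010), 663--677; arXiv:0905.1672.

\bibitem[H2]{H2} N. Hoffman, \emph{Small knot complements, exceptional surgeries, and hidden symmetries}, Algebr. Geom. Topol. 14 (2014), 3227--3258.

\bibitem[H3]{H3} N. Hoffman, \emph{Cusp types of quotients of hyperbolic knot complements}, Proc. Amer. Math. Soc. Ser. B 9 (2022), 336--350; arXiv:2001.05066.

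\bibitem[JR]{JR} W. Jaco and J. H. Rubinstein, \emph{PL minimal surfaces in 3-manifolds}, J. Differential Geom. 27 (1988), 493--524.

\bibitem[Jo]{Jo} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer (1979).

\bibitem[Ko]{Ko} S. Kojima, \emph{Polyhedral decomposition of hyperbolic manifolds with boundary}, Proc. Workshops Pure Math. 10 (1990), 37--57.

\bibitem[La]{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem[MM]{MM} M. Macasieb and T. Mattman, \emph{Commensurability classes of $(-2,3,n)$ pretzel knot complements}, Algebr. Geom. Topol. 8 (2008), 1833--1853.

\bibitem[MY]{MY} W. H. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981), 225--239.

\bibitem[Mo]{Mo} P. Mondal, \emph{One-cusped Dehn fillings of the sisters of the Whitehead and $6^2_2$ link complements}, arXiv:2607.08764.

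\bibitem[NR]{NR} W. D. Neumann and A. W. Reid, \emph{Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter (1992), 273--310.

\bibitem[Re]{Re} A. W. Reid, \emph{Arithmeticity of knot complements}, J. London Math. Soc. 43 (1991), 171--184.

\bibitem[RW]{RW} A. W. Reid and G. S. Walsh, \emph{Commensurability classes of 2-bridge knot complements}, Algebr. Geom. Topol. 8 (2008), 1031--1057.

\end{thebibliography}
\end{document}
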